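\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{quest}[pro]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\intB}{\operatorname{int}B}

\title{Locked backbones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A {\it fixed-angle chain} is a polygonal arc in $\R^3$ which moves with its link lengths and joint angles held constant. We show that such a chain can lock even if it is equilateral and equiangular, whatever the angle. This settles the obtuse case, which arises from proteins. More generally, every periodic backbone with two consecutive rotatable bonds has exponentially many conformations which can neither be flattened nor moved into one another. This remains true if the joints may bend freely and the links may stretch or shrink by any factor fixed in advance.
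\end{abstract}
\maketitle

\section{Introduction.}

A polygonal arc in the plane can always be straightened without changing the lengths of its links or letting it cross itself \cite{cdr:03}. In space this is false. Cantarella and Johnston \cite{cj:98}, and Biedl et al.\ \cite{biedl:01}, found the ``knitting needles", in which three short links hold a knot that two long links prevent one from untying. That example depends on the links having very different lengths.

The chains that occur in chemistry do not look like this. The bonds along the backbone of a protein have nearly equal lengths, and they meet at nearly equal obtuse angles. The molecule changes shape mainly by rotating about its bonds. This leads to the {\it fixed-angle} model studied by Soss and Toussaint \cite{st:00}. Demaine, Langerman and O'Rourke \cite{dlo:06} proved that if a class of fixed-angle chains contains even one locked configuration, then a long random configuration from the class is exponentially unlikely to be flattenable. The natural question is whether this hypothesis holds for the chains that resemble proteins. Can a fixed-angle chain lock if it is equilateral, equiangular and obtuse? See \cite{dlo:06}, \cite[Chapter 9]{do:07} and \cite{de:11}. To our knowledge, every earlier locked example fails at least one of these three conditions.

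In this paper we answer the question.

\medskip
\noindent {\bf Corollary \ref{c:equi}.} {\it For every $\alpha\in(0,\pi)$ there is a locked fixed-angle chain whose links all have length $1$ and whose angles all equal $\alpha$.}
\medskip

One might object that real bonds are slightly elastic, that some of them do not rotate, and that the others rotate only within certain ranges. None of this matters. We define a {\it backbone} to be a periodic specification of lengths, angles, and allowed ranges of rotation, subject to two mild conditions. We define a {\it $\Lambda$-motion} to be a deformation through embedded arcs in which the angles are unconstrained, and each length changes by a factor of at most $\Lambda$. Our main result is:

\medskip
\noindent {\bf Theorem \ref{t:main}.} {\it For every backbone and every $\Lambda\ge1$ there is an $N$ with the following property. For each $n\ge N$, the backbone has $2^{\lfloor n/N\rfloor}$ conformations with $n$ links, no two of which are joined by a $\Lambda$-motion, and none of which can be made planar by a $\Lambda$-motion.}
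\medskip

Some bound on the lengths is necessary, since any arc can be flattened by shrinking its links one after another, starting from an end.

The proof has two parts. First we show that a backbone can be steered so that its links pass close to every point of a ball, in nearly every direction. We then show that in any $\Lambda$-motion, the joints inside that ball must move almost exactly by a projective transformation of bounded distortion (Theorem \ref{t:rigid}). Such a transformation cannot flatten a tetrahedron.

Several of the ingredients have precedents. Inequalities coming from near contacts were used to lock planar trees by Connelly, Demaine and Rote \cite{cdr:02}. The constraints imposed by weaving lines over and under one another were studied by Whiteley \cite{whiteley:89}, and by Pach, Pollack and Welzl \cite{ppw:93}. That finitely many orientation conditions can nearly determine a configuration up to a projective map is familiar from the theory of order types \cite{gps:90}. Our steering lemma is a discrete version of a controllability theorem of Bonnard, Jurdjevic, Kupka and Sallet \cite{bjks:82}. We give complete proofs, and do not use the results of these papers.

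Our argument is by compactness, and gives no value for $N$. It also applies only to links of zero or sufficiently small thickness. We return to these points in the last section.

\section{Basic Definitions.}

A {\it chain} with $n$ links is a sequence $C=(v_0,\dots,v_n)$ of points of $\R^3$, no three consecutive ones being collinear. Its {\it links} are the segments $e_i=[v_{i-1},v_i]$, and its {\it joints} are $v_1,\dots,v_{n-1}$. We write $\ell_i$ for the length of $e_i$, and $\alpha_i\in(0,\pi)$ for the angle at $v_i$. For $2\le i\le n-1$, the {\it torsion} $\tau_i\in\R/2\pi\mathbb Z$ is the signed dihedral angle along $e_i$ between $e_{i-1}$ and $e_{i+1}$. Thus $\tau_i=\pi$ when these three links form a planar zigzag. The lengths, angles and torsions determine $C$ up to the group, $SE(3)$, of orientation preserving isometries.

A chain is {\it embedded} if non-adjacent links are disjoint. It is {\it $\lambda$-nondegenerate} if all of its lengths are at least $\lambda$ and all of its angles lie in $[\lambda,\pi-\lambda]$.

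\begin{dfn}
A {\it $\Lambda$-motion} of an embedded chain $C$ is a continuous motion of its vertices during which the polygonal arc stays embedded, and the length of the $i$th link stays in $[\ell_i/\Lambda,\Lambda\ell_i]$. A {\it fixed-angle motion} is a $1$-motion which also preserves every angle. We call $C$ a {\it locked fixed-angle chain} if no fixed-angle motion makes it planar.
\end{dfn}

\begin{dfn}
A {\it backbone} of period $p$ consists of $p$-periodic sequences of lengths $\ell_i>0$, angles $\alpha_i\in(0,\pi)$, and sets $I_i\subset\R/2\pi\mathbb Z$. Each $I_i$ is either a single point or a non-empty open set. In the second case we call the $i$th link {\it free}. We require that
\begin{enumerate}
\item some two consecutive links are free, and
\item there is a $p$-periodic choice of torsions $\tau_i^0\in I_i$ for which the resulting chains, with any number of links, are embedded.
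\end{enumerate}
A {\it conformation} of the backbone is an embedded chain with these lengths and angles, and with $\tau_i\in I_i$ for all $i$.
\end{dfn}

For example, take $p=1$, $\ell_i=1$, $\alpha_i=\alpha$, and let $I_i$ be any open arc containing $\pi$. The planar zigzag verifies (2).

The usual model of a protein has $p=3$, lengths of about $1.46$, $1.52$ and $1.33$ \AA, and angles of about $111^\circ$, $116^\circ$ and $122^\circ$. The torsion of the peptide bond is frozen at $\pi$, and the other two bonds are free. If their ranges contain $\pi$ then the planar zigzag again verifies (2), because its links all point into one open half-plane.

\section{Woven chains.}

From now on $B$ denotes the closed unit ball about the origin, and $\Lambda\ge1$ is fixed.

\begin{dfn}
A chain is {\it $\epsilon$-woven} if for every $x\in B$ and every unit vector $u$, there are consecutive joints $v_i,v_{i+1}$ with $|v_i-x|<\epsilon$ and $|v_{i+1}-(x+u)|<\epsilon$.
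\end{dfn}

Since $B\times S^2$ is compact, this is an open condition on the vertices.

Next we describe the deformations that a woven chain will be forced to follow. Let $\K$ be the set of projective transformations
\[\phi(x)=b+\frac{Ax}{1+\ip cx}\]
for which
\[\det A>0,\qquad \|A\|\le2\Lambda,\qquad \|A^{-1}\|\le2\Lambda,\qquad |c|\le1-\frac1{2\Lambda^2}.\]
The triple $(b,A,c)$ gives local coordinates on the projective group, and $\K$ is compact apart from the translation $b$. Hence there is a ball $B^+$, concentric with $B$ and slightly larger, on which the denominators are bounded below by a positive constant. On $B^+$ the maps of $\K$ are diffeomorphisms onto their images, with uniform bounds on their first two derivatives and on those of their inverses. They take segments to segments. They also preserve the orientation of every tetrahedron with vertices in $B^+$, since its signed volume is multiplied by $\det A$ and divided by four positive denominators.

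\begin{lem}
\label{l:interior}
Suppose $\phi\in\K$, and $\Lambda^{-1}\le|\phi(x)-\phi(y)|\le\Lambda$ whenever $x,y\in\intB$ and $|x-y|=1$. Then $\phi$ lies in the interior of $\K$.
\end{lem}

\begin{proof}
By continuity the inequalities hold for the pairs $(0,u)$ and $(0,-u)$, where $u$ is any unit vector. Therefore
\[\Lambda^{-1}(1+|\ip cu|)\le|Au|\le\Lambda(1-|\ip cu|).\]
It follows that $\|A\|\le\Lambda$, $\|A^{-1}\|\le\Lambda$ and $|c|\le1-\Lambda^{-2}$.
\end{proof}

A {\it ray} is a pair $(v,u)$ consisting of a point and a unit vector. We measure the distance between two rays in $\R^3\times\R^3$. A diffeomorphism $\phi$ acts on rays by
\[\phi_*(v,u)=\left(\phi(v),\frac{D\phi(v)u}{|D\phi(v)u|}\right).\]

\begin{dfn}
A {\it core ray} of $C$ is a ray $r=(v,u)$, where $v$ is a joint of $C$ lying in $B$, and $u$ points from $v$ along one of the two links there. If $C'$ is obtained by moving the vertices of $C$, let $r'$ denote the ray at the corresponding joint and along the corresponding link of $C'$. The {\it deviation} of $C'$ is
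\[d(C')=\min_{\phi\in\K}\ \max_r\ |r'-\phi_*r|,\]
where $r$ runs over the core rays of $C$.
\end{dfn}

The deviation is a continuous function of $C'$, and $d(C)=0$.

\section{Preliminary Lemmas.}

In this section we show that every backbone has woven conformations. Fix a backbone, scaled so that $\ell_2=1$.

To a joint $v_i$ we attach the {\it frame} $F_i\in SE(3)$ which takes the origin to $v_i$, the positive $x$-axis along $e_{i+1}$, and the half-plane $\{y>0,z=0\}$ to a half-plane containing $v_{i-1}$. Then
\[F_i=F_{i-1}\,\rho(\tau_i)\,h_i,\]
where $\rho(\tau)$ is rotation by $\tau$ about the $x$-axis, and $h_i$ depends only on $\ell_i$ and $\alpha_i$.

Let $T$ be the product of the sets $I_i$ over the free indices among $2,\dots,p+1$. A {\it word} of length $m\ge1$ is an element $\sigma\in T^m$. It specifies $\tau_2,\dots,\tau_{mp+1}$, and hence a chain $C(\sigma)$ with $mp+2$ links and $F_1=1$. This chain need not be embedded. Let $G(\sigma)=F_{mp+1}$. By periodicity, $G(\sigma\sigma')=G(\sigma)G(\sigma')$. So the set $S$ of all $G(\sigma)$ is a subsemigroup of $SE(3)$.

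\begin{lem}
\label{l:rank}
For some $m$, the map $G:T^m\to SE(3)$ is a submersion at some point.
\end{lem}

\begin{proof}
Changing a free torsion $\tau_i$ by $s$ multiplies $G(\sigma)$ on the left by the rotation through $s$ about the line of $e_i$. So the rank of $G$ at $\sigma$ is the dimension of the subspace $W(\sigma)\subset\mathfrak{se}(3)$ spanned by the infinitesimal rotations about the free links among $e_2,\dots,e_{mp+1}$. Note that
\[W(\sigma\sigma')=W(\sigma)+\Ad(G(\sigma))W(\sigma').\]
Let $U$ be the sum of all the spaces $W(\sigma')$. If $\sigma$ is chosen so that $\dim W(\sigma)$ is maximal, then the formula gives $\Ad(G(\sigma))U\subset W(\sigma)$. It thus suffices to show that $U=\mathfrak{se}(3)$.

The formula also shows that the subgroup $\Gamma=\{g:\Ad(g)U=U\}$ contains $S$. Comparing two words which differ slightly in one torsion, we see that $\Gamma$ contains all small rotations, and hence all rotations, about the corresponding link. Apply this to a long word with the torsions $\tau_i^0$. Two consecutive free links meet at a joint $v$, and the rotations about them generate all rotations fixing $v$. The same holds at the joint $v'\ne v$ one period later. The rotations about two distinct points generate $SE(3)$, so $\Gamma=SE(3)$. As $U$ contains the infinitesimal rotation about one line, it contains those about all lines, and these span $\mathfrak{se}(3)$.
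\end{proof}

\begin{lem}
\label{l:steer}
$S=SE(3)$.
\end{lem}

\begin{proof}
By Lemma \ref{l:rank} the interior of $S$ is non-empty. Its image in $SO(3)$ is an open subsemigroup. This image contains a rotation of finite order, hence a neighborhood of the identity, and hence all of $SO(3)$. In particular, the interior of $S$ contains a translation. So there are $y\in\R^3$ and $r>0$ such that the translation $t_x$ lies in $S$ whenever $|x-y|<r$.

Choose $g,h\in S$ whose linear parts, $J$ and $H$, are half turns about perpendicular axes. Then $J$ and $H$ commute, $J+JH+H=-I$, and $ghgh$ is a translation. For $k\ge1$ and $|x-y|<r$, the semigroup $S$ contains
\[t_{kx}\,g\,t_{ky}\,h\,t_{ky}\,g\,t_{ky}\,h=t_{k(x-y)}\,ghgh.\]
Thus $S$ contains every translation. Since it also maps onto $SO(3)$, it is all of $SE(3)$.
\end{proof}

\begin{lem}
\label{l:woven}
For every word $\sigma$ and every $\epsilon>0$ there is a word $\sigma'$ such that $C(\sigma\sigma')$ is $\epsilon$-woven.
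\end{lem}

\begin{proof}
Choose a finite $\frac\epsilon3$-dense subset of $B\times S^2$. For each $(x,u)$ in it, choose a frame with origin $x$ and first axis $u$. By Lemma \ref{l:steer} we may extend $\sigma$ so that each of these frames occurs as some $F_{jp+1}$. Since $\ell_{jp+2}=1$, we then have $v_{jp+1}=x$ and $v_{jp+2}=x+u$. Add one more period, so that all of these vertices are joints.
\end{proof}

It remains to make our chains embedded.

\begin{lem}
\label{l:generic}
After replacing each open $I_i$ by a sufficiently small arc about $\tau_i^0$, the following holds for every $n$: among the choices of torsions $\tau_i\in I_i$, those which give an embedded chain with $n$ links are dense.
\end{lem}

\begin{proof}
Let $m$ be as in Lemma \ref{l:rank}, and let $q=(m+1)p$. If $j-i\ge q$, then the indices strictly between $i$ and $j$ include a block $kp+2,\dots,(k+m)p+1$. By varying the torsions in this block we can move $e_j$, relative to $e_i$, by a non-empty open set of isometries. So for some torsions, the lines of $e_i$ and $e_j$ are skew. Coplanarity of these lines is the vanishing of a determinant, which is a real analytic function on the torus of all free torsions. Hence the lines are skew on an open dense subset of that torus.

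Up to periodicity there are only finitely many pairs with $2\le j-i<q$. For each of them $e_i\cap e_j=\emptyset$ at the torsions $\tau^0$, and therefore at all nearby torsions. Shrink the open sets $I_i$ accordingly.
\end{proof}

{\bf Note.} The shrunken data still form a backbone, so Lemmas \ref{l:rank}--\ref{l:woven} apply to them.

\section{Projective Rigidity.}

We now come to the main technical result. It has nothing to do with periodicity.

\begin{thm}
\label{t:rigid}
Given $\Lambda\ge1$ and $\lambda>0$, the following holds for all sufficiently small $\delta>0$. If $C$ is an embedded, $\lambda$-nondegenerate, $\delta^2$-woven chain, and $C'$ is obtained from $C$ by a $\Lambda$-motion, then $d(C')<\delta$.
\end{thm}

\begin{proof}
We suppose not, and divide the argument into four stages. First we rescale the displacements in a sequence of counterexamples, and record the inequalities that come from links being unable to cross. Next we show that links passing very near a given point are all displaced by the same vector, up to sliding along themselves. Then we show that these vectors form an infinitesimal projective transformation. Finally, we use this transformation to lower the deviation, which is a contradiction.

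\medskip
\noindent \underline{Stage 1:} {\it Rescaled displacements.}
\medskip

Let $C_k$ be counterexamples for numbers $\delta_k\to0$. Stop the motion of $C_k$ at the first time the deviation equals $\delta_k$, and call the result $C_k'$. Let $\phi_k\in\K$ realize $d(C_k')$. After translating $C_k'$ we may assume $\phi_k(0)=0$.

To avoid passing to subsequences repeatedly, fix a non-principal ultrafilter on the positive integers. All limits in this proof, and the phrase ``almost all $k$", refer to it. Thus every bounded sequence converges. Constants implied by $O(\cdot)$ are independent of $k$.

Let $\phi=\lim\phi_k$. If $x,y\in\intB$ and $|x-y|=1$, then there are links of $C_k$ whose ends are joints converging to $x$ and $y$. The length of such a link in $C_k'$ converges to $|\phi(x)-\phi(y)|$. So Lemma \ref{l:interior} shows that
\begin{equation}
\label{e:interior}
\phi\ \text{lies in the interior of}\ \K.
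\end{equation}

Choose a positive $\eta<\lambda/2$ so small that $B^+$ contains the ball of radius $1+2\eta$, and every map in $\K$ takes segments of length $\eta$ in $B^+$ to segments of length less than $\lambda/\Lambda$. The {\it stub} of a ray $(v,u)$ is the segment $\{v+su:0\le s\le\eta\}$. By a stub of $C_k$ we mean the stub of one of its core rays.

For a core ray $r=(v,u)$ of $C_k$, let $(\tilde v,\tilde u)=(\phi_k^{-1})_*r'$. This is within $O(\delta_k)$ of $(v,u)$, uniformly in $r$. Define an affine function on the stub of $r$ by
\[w_k(v+su)=\frac{(\tilde v+s\tilde u)-(v+su)}{\delta_k}.\]
The functions $w_k$ are uniformly bounded. The two stubs at a joint give the same value of $w_k$ at that joint.

A {\it probe} is a sequence $a=(a_k)$, defined for almost all $k$, where $a_k$ lies on a stub of $C_k$ and its distance from the ends of that stub is bounded away from zero. The {\it direction} of $a$ is the limit of the directions of these stubs. We write $w(a)=\lim w_k(a_k)$.

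\begin{clm}
\label{c:exist}
Suppose $z_k\to z$, $u_k\to u$ are unit vectors, and $z-tu\in\intB$ for some $t\in(0,\eta)$. Then for almost all $k$ there is a stub of $C_k$ starting at $z_k-tu_k+O(\delta_k^2)$ with direction $u_k+O(\delta_k^2)$. In particular, there is a probe $a$ with direction $u$ and $a_k=z_k+O(\delta_k^2)$.
\end{clm}

\begin{proof}
Apply the definition of $\delta_k^2$-woven to the point $z_k-tu_k$ and the vector $u_k$. The first of the two joints it provides lies in $B$ for almost all $k$. Let $a_k$ be the point at distance $t$ along the stub leading toward the second.
\end{proof}

The next claim is the only place where embeddedness is used.

\begin{clm}
\label{c:cross}
Let $a$ and $b$ be probes with linearly independent directions $u$ and $v$. Suppose $b_k-a_k=O(\delta_k)$, and let $h=\lim(b_k-a_k)/\delta_k$. If $\nu$ is perpendicular to $u$ and $v$, and $\ip h\nu>0$, then
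\[\ip{h+w(b)-w(a)}{\nu}\ge0.\]
\end{clm}

\begin{proof}
For almost all $k$, the links containing $a_k$ and $b_k$ are distinct, since their directions differ. They are not adjacent either. Otherwise $a_k$ and $b_k$ would lie at definite distances from a common joint, in independent directions, and $b_k-a_k$ could not tend to zero.

For two rays define $D((x,u),(y,v))=\ip{y-x}{u\times v}$. This vanishes exactly when their lines are coplanar, and it is unchanged when $x$ and $y$ slide along those lines. Its sign records the orientation of a tetrahedron, so it is preserved by the maps in $\K$.

Consider any time during the motion from $C_k$ to $C_k'$. The deviation at that time is at most $\delta_k$. So the inverse of some map in $\K$ carries our two core rays, in their current positions, to within $O(\delta_k)$ of their original positions. The stubs of these pulled back rays have directions close to $u$ and $v$, and they pass within $O(\delta_k)$ of each other at points a definite distance from their ends. If they were coplanar they would therefore intersect. But by the choice of $\eta$, their images lie in two non-adjacent links of an embedded arc. We conclude that for almost all $k$, the value of $D$ on our two rays never vanishes during the motion.

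Hence $D$ has the same sign on the original rays as on the rays of $C_k'$ pulled back by $\phi_k$. These two values are
\[\delta_k\bigl(\ip h{u\times v}+o(1)\bigr)\qquad\text{and}\qquad\delta_k\bigl(\ip{h+w(b)-w(a)}{u\times v}+o(1)\bigr).\]
As $\nu$ is a multiple of $u\times v$, the claim follows.
\end{proof}

\medskip
\noindent \underline{Stage 2:} {\it The displacement near a point.}
\medskip

For $u\ne0$, let $P_u$ denote orthogonal projection onto $u^\perp$. Given a sequence $z_k\to z\in\intB$, we say a probe $a$ is {\it near} $(z_k)$ if $a_k=z_k+O(\delta_k)$. Its {\it offset} is then $\lim(a_k-z_k)/\delta_k$. By Claim \ref{c:exist}, there are probes near $(z_k)$ with any prescribed direction and offset.

\begin{clm}
\label{c:local}
For each sequence $z_k\to z\in\intB$ there is a unique vector $Y$ such that $P_uw(a)=P_uY$ for every $u$ and every probe $a$ near $(z_k)$ with direction $u$.
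\end{clm}

\begin{proof}
All probes in this proof are near $(z_k)$. First fix $u$. Let $a$ and $a'$ be probes with direction $u$, let $x,x'\in u^\perp$ be the projections of their offsets, and put $y=P_uw(a)$ and $y'=P_uw(a')$. We will show that $y=y'$.

Suppose $x\ne x'$, and let $\nu\in u^\perp$ be a unit vector with $\ip x\nu<\ip{x'}\nu$. Choose $s$ strictly between these numbers, and a probe $b$ with direction $u\times\nu$ and offset $s\nu$. So $b$ passes between $a$ and $a'$. Two applications of Claim \ref{c:cross} give
\[\ip{x+y}\nu\ \le\ s+\ip{w(b)}\nu\ \le\ \ip{x'+y'}\nu.\]
Now let $\nu$ tend to each of the two unit vectors of $u^\perp$ which are perpendicular to $x'-x$. We find that $y'-y=\kappa(x'-x)$ for some scalar $\kappa$.

Take a third probe with direction $u$, whose projected offset $x''$ is not on the line through $x$ and $x'$. In the same way, $y''-y=\kappa_1(x''-x)$ and $y''-y'=\kappa_2(x''-x')$. Subtracting,
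\[\kappa(x'-x)=(\kappa_1-\kappa_2)(x''-x)+\kappa_2(x'-x),\]
so $\kappa=\kappa_1=\kappa_2$. But $|y''-y|$ is bounded independently of the probe, while $|x''-x|$ may be as large as we like. Hence $\kappa=0$, and $y=y'$. If $x=x'$, we reach the same conclusion by comparing both probes with a third. So $P_uw(a)$ depends only on $u$. Call it $y(u)$.

Next let $u$ and $v$ be independent unit vectors. Apply Claim \ref{c:cross} to probes with these directions whose offsets differ by $\pm s\,u\times v$, and let $s$ decrease to $0$. This gives
\[\ip{y(u)-y(v)}{u\times v}=0.\]
Let $f_1,f_2,f_3$ be the standard basis, with indices taken mod $3$. The last equation says that $\ip{y(f_{j+1})}{f_j}=\ip{y(f_{j+2})}{f_j}$. Let $Y$ be the vector with this common value as its $j$th coordinate. Then $y(f_j)=P_{f_j}Y$ for each $j$. For any $u$, the vector $y(u)-P_uY$ is now perpendicular to all of the vectors $u\times f_j$. These span $u^\perp$, so $y(u)=P_uY$. Uniqueness is clear.
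\end{proof}

\medskip
\noindent \underline{Stage 3:} {\it A projective vector field.}
\medskip

At this point $Y$ could depend on the sequence $(z_k)$, and not just on its limit. We rule this out by averaging.

\begin{clm}
\label{c:field}
The vector $Y$ depends only on $z$. The resulting function $X:\intB\to\R^3$ is continuous, and
\begin{equation}
\label{e:second}
P_h\bigl(X(z)-2X(z+h)+X(z+2h)\bigr)=0
\end{equation}
whenever $0<3|h|<\min(\eta,1-|z|)$.
\end{clm}

\begin{proof}
We first define functions $X_k:\intB\to\R^3$. Let $t(z)=\frac12\min(\eta,1-|z|)$. For each $j$, apply the definition of $\delta_k^2$-woven to the point $z-t(z)f_{j+1}$ and the vector $f_{j+1}$, and take the first pair $v_i,v_{i+1}$ which works. If $v_i\in B$, let the $j$th coordinate of $X_k(z)$ be that of $w_k$ at the point at distance $t(z)$ from $v_i$ toward $v_{i+1}$. Otherwise let it be $0$. The functions $X_k$ are Borel and uniformly bounded. If $z_k\to z\in\intB$, then the points used to define $X_k(z_k)$ form probes near $(z_k)$. So $\lim X_k(z_k)$ is the vector $Y$ of Claim \ref{c:local}.

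Fix $z$, a sequence $z_k\to z$, and $r>0$ with $3r<\min(\eta,1-|z|)$. Let $\Omega=\{h:r/2\le|h|\le r\}$, and let $h_k\in\Omega$ be any sequence. Apply Claim \ref{c:exist} with $u_k=h_k/|h_k|$ and $t=r$. The points at distances $r$, $r+|h_k|$ and $r+2|h_k|$ along the resulting stubs are probes near $(z_k)$, $(z_k+h_k)$ and $(z_k+2h_k)$. Since $w_k$ is affine on each stub,
\begin{equation}
\label{e:approx}
\lim P_{h_k}\bigl(X_k(z_k)-2X_k(z_k+h_k)+X_k(z_k+2h_k)\bigr)=0.
\end{equation}
As the sequence $h_k$ was arbitrary, the convergence is uniform over $\Omega$, and we may average. The average of $P_h$ over $\Omega$ is $\frac23I$. Hence
\begin{align*}
\lim X_k(z_k)&=\lim\frac{3}{2\operatorname{vol}\Omega}\int_\Omega P_h\bigl(2X_k(z_k+h)-X_k(z_k+2h)\bigr)\,dh\\
&=\lim\int E(x-z_k)X_k(x)\,dx,
\end{align*}
where $E$ is a bounded matrix valued function, supported in $\{|x|\le2r\}$, which depends only on $r$.

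Translation is continuous in $L^1$, and the $X_k$ are uniformly bounded. So we may replace $z_k$ by $z$ in the last integral, which shows that $Y$ depends only on $z$. The same $r$ works for all points close to $z$, so the same estimate shows that $X$ is continuous. Equation (\ref{e:second}) is (\ref{e:approx}) for constant sequences, with $r=|h|$.
\end{proof}

\begin{clm}
\label{c:proj}
There are vectors $x_0,\omega$ and a matrix $L$ such that
\[X(x)=x_0+Lx+\ip\omega x\,x.\]
\end{clm}

\begin{proof}
Functions of this form make up a finite dimensional space, so it is enough to treat the mollifications of $X$ on smaller concentric balls. These still satisfy (\ref{e:second}) for small $h$. We may thus assume that $X$ is smooth.

Fix a point, and let $Q(u)=D^2X(u,u)$ there. By (\ref{e:second}), $Q(u)$ is parallel to $u$. Writing subscripts for coordinates, this says that $u_jQ_i=u_iQ_j$ as polynomials in $u$. Hence $u_i$ divides $Q_i$, and $Q(u)=2\ip\omega u\,u$ for a vector $\omega$. That is,
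\[\partial_i\partial_jX^l=\omega_i\delta_{jl}+\omega_j\delta_{il},\]
where $X^l$ is the $l$th coordinate of $X$, $\delta_{jl}$ is the Kronecker symbol, and $\omega$ is a smooth function of the point. Given $i$ and $j$, choose $l$ different from both. Then $\omega_i=\partial_i\partial_lX^l$ and $\partial_i\partial_jX^l=0$, so $\partial_j\omega_i=0$. Thus $\omega$ is constant, and $X(x)-\ip\omega x\,x$ is affine.
\end{proof}

We use this formula to extend $X$ to all of $\R^3$. Note that $P_uX$ is an affine function along every line with direction $u$.

\medskip
\noindent \underline{Stage 4:} {\it Lowering the deviation.}
\medskip

We must now control every stub, including those which start on $\partial B$ and point outward.

\begin{clm}
\label{c:all}
Take any sequence of stubs, one from each $C_k$. Let $\Sigma$ be the limiting segment, $u$ its direction, and $w_\Sigma$ the affine function on $\Sigma$ which is the limit of the $w_k$. Then $P_uw_\Sigma=P_uX$ on $\Sigma$.
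\end{clm}

\begin{proof}
Both sides are affine, so it is enough to prove equality on a subsegment. If $\Sigma$ meets $\intB$, this follows from Claims \ref{c:local} and \ref{c:field}.

In general $\Sigma$ starts at a point $x\in B$. Let $z\in\Sigma$ with $0<|z-x|<\eta/2$, and let $a$ be a probe on the given stubs with $a_k\to z$. Choose $y\in\intB$, off the line of $\Sigma$, with $|y-x|<\eta/2$. Put $v=(z-y)/|z-y|$ and $\nu=u\times v$. For $s>0$, Claim \ref{c:exist} with $t=|z-y|$ gives probes $b^\pm$ with direction $v$ and
\[b_k^\pm=a_k\pm s\delta_k\nu+O(\delta_k^2).\]
Their limiting stubs start at $y\in\intB$. So by the case already proved, $\ip{w(b^\pm)}\nu=\ip{X(z)}\nu$. Claim \ref{c:cross} now gives
\[|\ip{X(z)-w(a)}\nu|\le s|\nu|^2.\]
Since $s$ is arbitrary, the left side is zero. As $y$ ranges over a non-empty open set, the vectors $\nu$ span $u^\perp$. Hence $P_uw_\Sigma(z)=P_uX(z)$.
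\end{proof}

Let $(v_k,u_k)\to(v,u)$ be any sequence of core rays. There is a second core ray at $v_k$, and by $\lambda$-nondegeneracy its limiting direction is independent of $u$. Applying Claim \ref{c:all} to both sequences of stubs, we get $\lim w_k(v_k)=X(v)$. Comparing slopes in Claim \ref{c:all}, we get $\lim P_u(\tilde u_k-u_k)/\delta_k=P_uDX(v)u$. Also $\ip{\tilde u_k-u_k}{u_k}=O(\delta_k^2)$, because both are unit vectors. Altogether,
\[\tilde v_k=v_k+\delta_kX(v_k)+o(\delta_k),\qquad\tilde u_k=u_k+\delta_kP_{u_k}DX(v_k)u_k+o(\delta_k).\]

Now consider the projective transformation
\[\psi_k(x)=\frac{x+\delta_k(x_0+Lx)}{1-\delta_k\ip\omega x}.\]
On $B$ it equals $x+\delta_kX(x)$, up to an error of $O(\delta_k^2)$ in the $C^1$ norm. So the two equations above say that $|(\tilde v_k,\tilde u_k)-(\psi_k)_*(v_k,u_k)|=o(\delta_k)$. This holds for every sequence of core rays, and in particular for a sequence which maximizes the left side. Applying $\phi_k$, we obtain
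\[\max_r|r'-(\phi_k\psi_k)_*r|=o(\delta_k).\]
But $\phi_k\psi_k\to\phi$, so (\ref{e:interior}) shows that $\phi_k\psi_k\in\K$ for almost all $k$. Therefore $d(C_k')=o(\delta_k)$, whereas $d(C_k')=\delta_k$. This contradiction completes the proof of Theorem \ref{t:rigid}.
\end{proof}

We will use the Theorem in the following form.

\begin{cor}
\label{c:tetra}
Let $\Lambda\ge1$ and $\lambda>0$, and let $z_0,\dots,z_3\in\intB$ be non-coplanar. There is an $\epsilon>0$ with the following property. If $C$ is an embedded, $\lambda$-nondegenerate, $\epsilon$-woven chain with joints $y_0,\dots,y_3$ satisfying $|y_j-z_j|<\epsilon$, then throughout any $\Lambda$-motion of $C$ these four joints span a non-degenerate tetrahedron with the same orientation as $z_0,\dots,z_3$.
\end{cor}

\begin{proof}
The tetrahedra $\phi(z_0),\dots,\phi(z_3)$, for $\phi\in\K$, all have this orientation, and they form a compact family up to translation. Take $\epsilon=\delta^2$, with $\delta$ small. Then the $y_j$ lie in $B$. By Theorem \ref{t:rigid}, at each time the four joints are within $\delta+O(\delta^2)$ of the vertices of one of these tetrahedra.
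\end{proof}

\section{Locked Backbones.}

We can now prove our main result.

\begin{thm}
\label{t:main}
For every backbone and every $\Lambda\ge1$ there is an $N$ with the following property. For each $n\ge N$, the backbone has $2^{\lfloor n/N\rfloor}$ conformations with $n$ links, no two of which are joined by a $\Lambda$-motion, and none of which can be made planar by a $\Lambda$-motion.
\end{thm}

\begin{proof}
Scale so that $\ell_2=1$, and shrink the torsion ranges as in Lemma \ref{l:generic}. Choose $\lambda>0$ smaller than all of the numbers $\ell_i$, $\alpha_i$ and $\pi-\alpha_i$.

By Lemma \ref{l:rank}, $G$ is a submersion at some word $\sigma$. By Lemma \ref{l:steer}, there is a word $\sigma'$ with $G(\sigma\sigma')=1$. So if $m$ is the length of $\sigma\sigma'$, then $G(T^m)$ contains a neighborhood of the identity. Choose $r\in(0,1)$ so that it contains every translation by a vector of length at most $2r$. Concatenating three words of length $m$, we obtain words $\sigma_+$ and $\sigma_-$ for which the four joints
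\[v_1,\quad v_{mp+1},\quad v_{2mp+1},\quad v_{3mp+1}\]
lie at $0$, $rf_1$, $rf_2$ and $\pm rf_3$. We call these the {\it marked} joints. The two tetrahedra have opposite orientations. Let $\epsilon$ be as in Corollary \ref{c:tetra} for both of them.

By Lemma \ref{l:woven}, we may extend $\sigma_+$ and $\sigma_-$ to words whose chains are $\epsilon$-woven. Extending further, we may assume that both have the same length, $M$. Let $O_\pm\subset T^M$ be the set of words whose chains are $\epsilon$-woven and have their marked joints within $\epsilon$ of $0$, $rf_1$, $rf_2$ and $\pm rf_3$. These sets are open and non-empty.

Put $N=Mp+2$. Given $n\ge N$, let $s=\lfloor n/N\rfloor$, and choose any sequence of $s$ signs. Consider the chains with $n$ links whose torsions begin with $s$ words of length $M$, taken from $O_+$ or $O_-$ according to the signs. This is a non-empty open condition on the torsions. So by Lemma \ref{l:generic}, one of these chains is embedded.

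Each of the $s$ words determines a subchain with $N$ links, which is carried by an element of $SE(3)$ to a chain satisfying the hypotheses of Corollary \ref{c:tetra}. A $\Lambda$-motion of the whole chain restricts to a $\Lambda$-motion of each subchain. So the marked joints of each subchain never become coplanar, and their orientation never changes. In particular the chain never becomes planar, and the sequence of signs can be read off from it at all times.
\end{proof}

A fixed-angle motion is a $\Lambda$-motion for every $\Lambda$. Applying the Theorem to the first example of Section 2, we obtain the result promised in the introduction.

\begin{cor}
\label{c:equi}
For every $\alpha\in(0,\pi)$ there is a locked fixed-angle chain whose links all have length $1$ and whose angles all equal $\alpha$.
\end{cor}

{\bf Note.} The torsions of this chain may all be taken as close to $\pi$ as we please, so that every short piece of it looks like a planar zigzag. The second example of Section 2 gives locked conformations of the protein backbone in the same way. In both cases the links may be thickened to tubes of a small enough radius, since thickening only removes motions.

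Finally, the argument of \cite{dlo:06} for random chains no longer needs the existence of a locked configuration as a hypothesis.

\begin{cor}
\label{c:random}
Fix $\Lambda\ge1$ and any probability distribution on $(0,\infty)\times(0,\pi)$. Form a chain with $n$ links by drawing the pairs $(\ell_i,\alpha_i)$ from this distribution and the torsions uniformly, all independently. The probability that the chain is embedded and can be made planar by a $\Lambda$-motion decays exponentially in $n$.
\end{cor}

\begin{proof}
Let $(\ell,\alpha)$ be a point in the support of the distribution, and scale so that $\ell=1$. The proof of Theorem \ref{t:main} produces an $\epsilon$-woven chain with $N$ links, all lengths $1$ and all angles $\alpha$, whose marked joints are as in Corollary \ref{c:tetra}. Any chain with sufficiently close lengths, angles and torsions, placed with $F_1=1$, is still $\lambda$-nondegenerate and $\epsilon$-woven, and still has its marked joints within $\epsilon$ of the same four points. So it is either not embedded, or cannot be made planar by a $\Lambda$-motion. A run of $N$ consecutive links has this form with some probability $\beta>0$, and disjoint runs are independent. The probability in question is therefore at most $(1-\beta)^{\lfloor n/N\rfloor}$.
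\end{proof}

\section{Open Questions.}

\subsection{The number of links}

Our chains are very long, and most of their links serve only to carry the chain from one visit to $B$ to the next.

\begin{quest}
What is the least number of links in a locked equilateral fixed-angle chain with all angles $90^\circ$, or with all angles tetrahedral?
\end{quest}

For fixed lengths, the space of embedded arcs with $n$ links is semi-algebraic, so it has finitely many components. Each of them can be flattened with a bounded amount of shrinking. Hence the number $N$ in Theorem \ref{t:main} must tend to infinity with $\Lambda$.

\begin{quest}
How fast does it grow? Equivalently, by what factor may the links of an equilateral chain with $n$ links have to change length in order to flatten it?
\end{quest}

\subsection{Thickness}

A woven chain packs a great many links into one ball, so it tolerates only a very small thickness. The atoms of a real backbone have radii comparable to the lengths of its bonds, and we make no claim about that regime.

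\begin{quest}
For which ratios of thickness to link length can an equilateral, equiangular, obtuse fixed-angle chain lock?
\end{quest}

\end{document}
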